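\documentclass[final]{siamltex}

\usepackage{amssymb,amsmath,amsfonts}
\usepackage{hyperref}

\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\osc}{osc}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\utr}{u^\dagger}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\pd}{\partial}
\let\eps=\varepsilon

\begin{document}

\title{Inconsistency of MAP Estimators in Bayesian Nonparametric Inverse Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
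  We study the recovery of a function $u$ from $n$ noisy point values
  of $\cG(u)$, where $\cG$ is a nonlinear map and the prior is
  Gaussian.  Consistency of the \emph{maximum a posteriori} (MAP)
  estimator is often regarded as a weak form of posterior consistency.
  We show that it fails in a standard problem for which the posterior
  is consistent: Lagrangian data assimilation for the two-dimensional
  Navier-Stokes equation, with a Mat\'ern prior on the initial
  condition and an arbitrarily small Gaussian model error in four
  Fourier modes.  For every truth and every noise level, the MAP
  estimator fits the noise and its $L^2$ distance from the truth tends
  to infinity almost surely.  No choice of the Tikhonov regularisation
  parameter gives better than a logarithmic rate.  Yet the forward map
  is injective, and for sufficiently smooth priors the posterior
  contracts at an algebraic rate.  The proof constructs solutions of
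  polylogarithmic norm which carry $n$ tracers close to arbitrary
  targets.  For general problems we give a necessary and sufficient
  condition for consistency of MAP estimators, and determine how fast
  the local Lipschitz constants of $\cG$ may grow.  A second example
  concerns the Helmholtz equation with a log-normal wave speed.
\end{abstract}


\section{Introduction}

The subject of this article is the most widely computed summary of a
posterior distribution on a function space, its mode.  Let $\mu_0$ be
a centred Gaussian measure on a separable Banach space $X$, with
Cameron-Martin space $E$, and let $\mu$ have density proportional to
$\exp(-\Phi)$ with respect to $\mu_0$.  Dashti, Law, Stuart and Voss
\cite{DLSV13} defined a MAP estimator for $\mu$ as a point at which
balls of vanishing radius have asymptotically maximal mass.  They
identified these points with the minimisers of the Onsager-Machlup
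functional
\begin{equation}\label{e:OM}
  \Phi(u)+\tfrac12\|u\|_E^2 .
\end{equation}
Tikhonov regularisation, and the variational methods of data
assimilation, thereby acquire a Bayesian meaning.

They then asked whether this estimator approaches the truth $\utr$ as
data accumulate.  They proved that it does, in the sense that
$\cG(u_n)\to\cG(\utr)$ along a subsequence, when a fixed finite set of
measurements $\cG(u)$ is repeated many times.  The only hypothesis on
$\cG$ is Lipschitz continuity on bounded sets.  Finitely many
measurements cannot determine a function, however.  To recover $\utr$
one has to keep making new ones, and so we consider the data
\begin{equation}\label{e:obs}
  y_i=\cG(\utr)(z_i)+\sigma\xi_i,\qquad i=1,\dots,n,
\end{equation}
where $\cG(u)$ is now a function, the $z_i$ are random design points
and the $\xi_i$ are standard Gaussian.  The setting of \cite{DLSV13}
is the case of a single design point.

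Consistency of the MAP estimator concerns one point, and is described
in \cite{DLSV13} as weaker than consistency of the whole posterior.
We show that for the data \eqref{e:obs} it is the more restrictive of
the two.  The posterior recovers $\cG(\utr)$ for every map $\cG$ which
is Lipschitz on bounded sets (Theorem~\ref{t:post}).  The MAP
estimator does so, for all noise levels, if and only if an entropy
condition holds (Theorem~\ref{t:iff}).  For a given prior, this
condition leads to a sharp limit on the growth of the Lipschitz
constants of $\cG$ (Theorem~\ref{t:growth}).

Our main result is that the limit is exceeded in one of the
applications for which the theory was developed.  Let $u=(v_0,f)$
consist of the initial condition and the forcing of the
two-dimensional Navier-Stokes equation, and let $y_i$ be the measured
displacement of a passive tracer.  Minimisation of \eqref{e:OM} is
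then known as weak-constraint 4DVAR.  For a class of priors which
includes Mat\'ern priors of arbitrarily high smoothness, the MAP
estimators $u_n$ satisfy, for every truth and every $\sigma>0$,
\begin{equation*}
  \frac1n\sum_{i=1}^n|y_i-\cG(u_n)(z_i)|^2\to0
  \quad\mbox{and}\quad
  \|u_n-\utr\|_{L^2}\to\infty
  \quad\mbox{almost surely}
\end{equation*}
(Theorem~\ref{t:main}).  Tuning the weight of the penalty is of little
help.  For a non-zero truth in $E$, the $L^2$ error is at least a
negative power of $\log n$, simultaneously for all weights
(Theorem~\ref{t:alllambda}).  The problem itself is not severely
ill-posed: for smooth priors the posterior contracts at an algebraic
rate, in a stronger norm (Theorem~\ref{t:NSpost}).

The cause is chaotic advection.  A perturbation of the initial
condition of size $n^{-C}$ gives each tracer its own tiny
displacement.  A sequence of $O(\log n)$ large-scale shears then
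amplifies these displacements until every tracer lies near its noisy
observation.  Both steps are cheap in the Cameron-Martin norm, so the
noise can be fitted at a cost polylogarithmic in $n$, for a gain
proportional to~$n$.

The remaining sections are arranged as follows:
\begin{itemize}
\item section~\ref{s:setup} states the assumptions on $\mu_0$ and $\cG$;
\item section~\ref{s:MAP} characterises the problems for which MAP
  estimators are consistent;
\item section~\ref{s:post} shows that the posterior needs no such
  condition;
\item section~\ref{s:fm} contains the main results, for the
  Navier-Stokes equation;
\item section~\ref{s:wave} exhibits the same failure for a
  time-independent coefficient in the Helmholtz equation.
\end{itemize}

We end the introduction by placing these results in the literature.
The proof in \cite{DLSV13} that MAP estimators exist was completed and
extended in \cite{Kre23,KW23,Lam23}.  The last of these papers covers
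every separable Banach space, and retains the finite set of
measurements in its consistency theorems.  For infinite dimensional
data, the closest results are the convergence rates of Nickl, van de
Geer and Wang \cite{NGW20} for white noise and of Siebel \cite{Sie24}
for the model \eqref{e:obs}.  Both assume that the Lipschitz constants
of $\cG$ grow at most polynomially.  It is remarked in \cite{NGW20}
that this is essential to the proof and excludes log-normal
coefficients.  Our results show that some such restriction is
necessary, and that it fails for natural problems.  That maximum
likelihood can be inconsistent has long been known from constructed
examples \cite{Bah58}.  We know of no earlier identifiable inverse
problem for a PDE in which the Gaussian MAP estimator is shown to
diverge for every truth.

Theorem~\ref{t:iff} adapts to penalised estimators the entropy
conditions of van de Geer and Wegkamp \cite{GW96} for least squares.
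Theorem~\ref{t:post} is an application of the method of Schwartz
\cite{Sch65,GV17}, for which we claim no novelty.  Posterior
contraction for nonlinear inverse problems is treated in \cite{Nic23},
and for Eulerian observations of the Navier-Stokes equation in
\cite{NT24,KN25}.  We follow these works in combining a bound on the
prediction error with a stability estimate.  The Bayesian formulation
of data assimilation on function space, with Lagrangian data and with
model error, is due to Cotter, Dashti, Robinson and Stuart
\cite{CDRS09}; see \cite{Ben02} for the variational methods.

Alternating sine shears with random phases were introduced by
Pierrehumbert \cite{Pie94} and proved to mix exponentially in
\cite{BCG23}.  The use of a negative power of the distance between two
particles as a Lyapunov function, in the first step of
Proposition~\ref{p:steer}, is taken from that line of work, in
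particular \cite[Proposition~9.1]{CIS24}.  We prove what we need
directly.  Steering many points with one flow is also studied for
neural differential equations \cite{RZ23}; what matters here is that
the cost is logarithmic in the number of points.


\section{Set-up}\label{s:setup}

Let $X$, $\mu_0$ and $E$ be as above.  The closed unit ball $U$ of $E$
is compact in $X$ \cite{Bog98}, and we fix $\kappa$ with
$\|u\|_X\le\kappa\|u\|_E$.  Let $(Z,\rho)$ be a probability space.

\begin{assumption}\label{a:G}
  The prior $\mu_0$ and the forward map $\cG$ satisfy the following
  conditions:
  \begin{itemize}
  \item[(i)] $E$ is dense in $X$, and $X\ne\{0\}$.
  \item[(ii)] For each $u\in X$, $\cG(u)\colon Z\to\R^K$ is bounded
    and measurable.
  \item[(iii)] For each $R>0$ there is $L(R)<\infty$ such that
    \begin{equation*}
      \|\cG(u)-\cG(u')\|_\infty\le L(R)\|u-u'\|_X
      \quad\mbox{whenever }\|u\|_X,\|u'\|_X\le R.
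    \end{equation*}
  \end{itemize}
\end{assumption}

The first condition can be arranged by replacing $X$ with the support
of $\mu_0$.  In \eqref{e:obs} we take $\utr\in X$ and $\sigma>0$, with
$z_i\sim\rho$ and $\xi_i\sim\cN(0,I_K)$ all independent.  We write
\begin{equation*}
  \la g,g'\ra_n=\frac1n\sum_{i=1}^n g(z_i)\cdot g'(z_i),\qquad
  \|g\|_n^2=\la g,g\ra_n,
\end{equation*}
and use the same notation for the lists $y=(y_i)$ and $\xi=(\xi_i)$.
The posterior $\mu^n$ is given by
\begin{equation*}
  \frac{\ud\mu^n}{\ud\mu_0}(u)\propto\exp\bigl(-\Phi_n(u)\bigr),\qquad
  \Phi_n(u)=\frac{n}{2\sigma^2}\|y-\cG(u)\|_n^2 .
\end{equation*}

For a continuous potential which is bounded below, MAP estimators
exist and coincide with the minimisers of \eqref{e:OM} over $E$; see
\cite{DLSV13} and \cite[Theorem~1.1]{Lam23}.  For $\lambda>0$ we
therefore let $\cM_n(\lambda)$ be the non-empty set of minimisers of
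\begin{equation*}
  I_{n,\lambda}(u)=\|y-\cG(u)\|_n^2+\frac{\lambda}{n}\|u\|_E^2 .
\end{equation*}
The MAP estimators for $\mu^n$ are the elements of $\cM_n(\sigma^2)$.

\begin{remark}\label{r:lambda}
  Other values of $\lambda$ correspond to multiplying the prior
  covariance by $\sigma^2/\lambda$.  Letting $\lambda$ depend on $n$
  thus covers Tikhonov regularisation, and the rescaled priors of
  \cite{Nic23}.
\end{remark}

The letters $C$ and $c$ denote positive constants which may change
from line to line and never depend on $n$.  We write $o_\bbP(1)$ for
a quantity which tends to zero in probability, understood as outer
probability where necessary.


\section{MAP estimators and metric entropy}\label{s:MAP}

This section contains two results.  Theorem~\ref{t:iff} decides
consistency for a given problem, and Theorem~\ref{t:growth} decides it
for all forward maps with a given growth.

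\begin{definition}\label{d:cons}
  The problem $(\mu_0,\cG,\rho)$ is \emph{MAP-consistent} if
  \begin{equation}\label{e:cons}
    \sup_{u\in\cM_n(\lambda)}\|\cG(u)-\cG(\utr)\|_n\to0
    \quad\mbox{in probability}
  \end{equation}
  for all $\utr\in X$, $\sigma>0$ and $\lambda>0$.
\end{definition}

Let $N(\eta,\cK,\|\cdot\|)$ be the least number of closed balls of
radius $\eta$, centred in $\cK$, which cover $\cK$.  For
$M>\|\cG(0)\|_\infty$ put
\begin{equation*}
  \cK_n(M)=\bigl\{\cG(u)\colon \|u\|_E^2\le Mn,\ \|\cG(u)\|_n\le M\bigr\}.
\end{equation*}

\begin{theorem}\label{t:iff}
  Under Assumption~\ref{a:G} the following are equivalent:
  \begin{itemize}
  \item[i)] The problem is MAP-consistent.
  \item[ii)] For some $\utr\in X$ and some $\lambda>0$,
    \eqref{e:cons} holds for all $\sigma>0$.
  \item[iii)] For all $M$ and $\eta>0$,
    $\;n^{-1}\log N(\eta,\cK_n(M),\|\cdot\|_n)\to0$ in probability.
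  \end{itemize}
\end{theorem}

\begin{proof}
  Clearly i) implies ii).  With $g^\dagger=\cG(\utr)$ we have
  \begin{equation}\label{e:basic}
    I_{n,\lambda}(u)-\sigma^2\|\xi\|_n^2
    =\|\cG(u)-g^\dagger\|_n^2-2\sigma\la\xi,\cG(u)-g^\dagger\ra_n
     +\frac\lambda n\|u\|_E^2 .
  \end{equation}
  Note also that $\|\xi\|_n^2\to K$, and that
  $\la\xi,g\ra_n=o_\bbP(1)$ for every fixed bounded $g$.

  Assume iii).  Comparison with $u=0$ gives an $M$ such that
  $\cG(\cM_n(\lambda))\subset\cK_n(M)$ with probability tending to
  one.  Given $\eta>0$, choose $w\in E$ with
  $\|\cG(w)-g^\dagger\|_\infty\le\eta$.  Every $u\in\cM_n(\lambda)$
  satisfies $I_{n,\lambda}(u)\le I_{n,\lambda}(w)$, and hence
  \begin{equation}\label{e:basic2}
    \|\cG(u)-g^\dagger\|_n^2\le\eta^2+\frac\lambda n\|w\|_E^2
    +2\sigma\la\xi,\cG(u)-\cG(w)\ra_n .
  \end{equation}
  Conditionally on the design, the maximum of $|\la\xi,g\ra_n|$ over
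  an $\eta$-net of $\cK_n(M)$ with $N$ elements has mean at most
  $M(2n^{-1}\log 2N)^{1/2}$.  By iii), the supremum of $\la\xi,g\ra_n$
  over $\cK_n(M)$ is therefore at most $\eta\sqrt K+o_\bbP(1)$.  So
  the right-hand side of \eqref{e:basic2} is at most
  $\eta^2+2\sigma\eta\sqrt K+o_\bbP(1)$, and i) follows.

  Now suppose that iii) fails.  There are then $M,\eta,c>0$ such that,
  for infinitely many $n$, the event
  $\log N(\eta,\cK_n(M),\|\cdot\|_n)\ge cn$ has probability at least
  $c$.  Conditionally on the design, $g\mapsto\la\xi,g\ra_n$ is a
  Gaussian process with canonical metric $n^{-1/2}\|g-g'\|_n$.  On the
  above event Sudakov's minoration \cite[Theorem~3.18]{LT91} shows
  that its supremum over $\cK_n(M)$ has mean at least $2\beta$, where
  $\beta>0$ depends only on $\eta$ and $c$.  The variance of the
  supremum is at most $M^2/n$, by the Gaussian Poincar\'e inequality.
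  Hence, for infinitely many $n$ and with probability at least $c/2$,
  the minimum of \eqref{e:basic} is at most
  \begin{equation*}
    (M+\|g^\dagger\|_\infty)^2+\lambda M-2\sigma\beta+o_\bbP(1).
  \end{equation*}
  For large $\sigma$ this is less than $-1+o_\bbP(1)$.  But
  \eqref{e:basic} is at least
  $-2\sigma\|\xi\|_n\|\cG(u)-g^\dagger\|_n$, so \eqref{e:cons} fails.
  Since $\utr$ and $\lambda$ were arbitrary, ii) fails.
\end{proof}

We next express the condition through the entropy
$\cH(\eps)=\log N(\eps,U,\|\cdot\|_X)$ of the prior.  Given a
non-decreasing function $\Lambda\colon[0,\infty)\to[1,\infty)$, we say
that $\cG$ has \emph{growth} $\Lambda$ if $L(R)\le C\Lambda(CR)$ for
some $C$ and all $R$.

\begin{theorem}\label{t:growth}
  Let Assumption~\ref{a:G}(i) hold.  The problem $(\mu_0,\cG,\rho)$ is
  MAP-consistent for every design space $(Z,\rho)$ and every forward
  map of growth $\Lambda$ if and only if
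  \begin{equation}\label{e:growth}
    \cH\Bigl(\frac1{R\,\Lambda(R)}\Bigr)=o(R^2)
    \quad\mbox{as }R\to\infty .
  \end{equation}
\end{theorem}

\begin{proof}
  Assume \eqref{e:growth} and let $r=\sqrt{Mn}$.  On $rU$ the map
  $\cG$ has Lipschitz constant at most $C\Lambda(C\kappa r)$.  Taking
  $R=Cr\max\{\kappa,1/\eta\}$, we obtain
  \begin{equation*}
    \log N\bigl(2\eta,\cK_n(M),\|\cdot\|_n\bigr)
    \le\cH\Bigl(\frac{\eta}{Cr\Lambda(C\kappa r)}\Bigr)
    \le\cH\Bigl(\frac1{R\,\Lambda(R)}\Bigr)=o(n),
  \end{equation*}
  and Theorem~\ref{t:iff} applies.

  Conversely, suppose that the left-hand side of \eqref{e:growth} is
  at least $cR_j^2$ along a sequence $R_j$.  We may assume that
  $R_{j+1}\ge5R_j$, $\kappa R_1\ge1$ and $cR_1^2\ge1$.  Put
  $\delta_j=1/\Lambda(R_j)$ and $m_j=\lfloor cR_j^2\rfloor$, and fix
  $w\in E$ with $\|w\|_X=3\kappa$.  The set $R_j(w+U)$ contains a set
  $P_j$ of $2^{m_j}$ points at mutual distances at least $\delta_j$ in
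  $X$.  The open balls of radius $\delta_j/2$ around these points lie
  in the annulus $\kappa R_j<\|u\|_X<5\kappa R_j$.  All of the balls,
  for all $j$, are therefore disjoint.

  Let $\rho$ be uniform on $Z=[0,1)$, and divide $Z$ into $m_j$ equal
  cells.  Index by $a\in P_j$ the $2^{m_j}$ functions
  $g_a\colon Z\to\{-1,1\}$ which are constant on each cell.  Define
  \begin{equation*}
    \cG(u)=\sum_j\sum_{a\in P_j}
    \bigl(1-2\|u-a\|_X/\delta_j\bigr)_+\,g_a .
  \end{equation*}
  Then $L(R)\le2\Lambda(R/\kappa)$, so $\cG$ has growth $\Lambda$.

  Take $n=m_j$.  For a suitable fixed $M$, the set $\cK_n(M)$ contains
  every $g_a$ with $a\in P_j$.  The fraction of cells containing a
  design point tends to $1-\e^{-1}$ in probability.  With probability
  tending to one, therefore, the $g_a$ realise all sign patterns on
  some $n'\ge n/2$ design points.  Two of the $g_a$ which lie in one
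  ball of radius $8^{-1/2}$ differ at no more than $n/8\le n'/4$
  design points.  By Hoeffding's inequality such a ball accounts for a
  fraction at most $\e^{-n'/8}$ of the patterns.  Hence
  $\log N(8^{-1/2},\cK_n(M),\|\cdot\|_n)\ge n/16$, and condition iii)
  of Theorem~\ref{t:iff} fails.
\end{proof}

Every Gaussian measure on a separable Banach space satisfies
$\cH(\eps)=o(\eps^{-2})$ \cite{Goo90}.  Substitution in
\eqref{e:growth} gives the following.

\begin{corollary}\label{c:growth}
  \begin{itemize}
  \item[i)] Globally Lipschitz forward maps are MAP-consistent for
    every Gaussian prior.
  \item[ii)] If $\cH(\eps)\asymp\eps^{-a}$, then all maps of growth
    $(1+R)^p$ are MAP-consistent if and only if $a(1+p)<2$.
  \item[iii)] All maps of growth $\e^R$ are MAP-consistent if and only
    if $\cH(\eps)=o(\log^2\eps)$.
  \end{itemize}
\end{corollary}

For $E=H^\alpha$ and $X=C^s$ on a $d$-dimensional domain we have
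$a=d/(\alpha-s)$.  The condition in ii) then reads
$\alpha>s+d(1+p)/2$, an inequality which appears among the sufficient
conditions of \cite{Sie24}.  The condition in iii) excludes every
Mat\'ern prior.

The counterexample in Theorem~\ref{t:growth} is artificial.  The
natural examples below fail in a stronger way, which the next lemma
describes.

\begin{lemma}\label{l:fit}
  Almost surely, every sequence $u_n$ with $\|y-\cG(u_n)\|_n\to0$
  satisfies $\|\cG(u_n)-\cG(\utr)\|_n^2\to K\sigma^2$ and
  $\|\cG(u_n)\|_\infty\to\infty$.
\end{lemma}

\begin{proof}
  The first limit holds because $\|\xi\|_n^2\to K$.  If
  $\|\cG(u_n)\|_\infty\le B$, then
  $\|y-\cG(u_n)\|_n^2\ge n^{-1}\sum_i(|y_i|-B)_+^2$.  Almost surely
  the right-hand side has a positive limit for every integer $B$.
\end{proof}


\section{Posterior Consistency}\label{s:post}

For the posterior no condition on entropy or growth is needed, because
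one statistic tests the truth against all alternatives at once.  We
measure the prediction error by
\begin{equation*}
  d(u,u')^2=\int_Z\min\bigl\{1,|\cG(u)-\cG(u')|^2\bigr\}\,\ud\rho .
\end{equation*}
Let $\eps_n\to0$ satisfy
\begin{equation}\label{e:mass}
  n\eps_n^2\ge(\log n)^2,\qquad
  \mu_0\bigl(\|u-\utr\|_X<\eps_n\bigr)\ge\e^{-n\eps_n^2}
\end{equation}
for large $n$.  Such a sequence exists for every $\utr\in X$, since
$\mu_0$ has full support.

\begin{theorem}\label{t:post}
  Let Assumption~\ref{a:G} and \eqref{e:mass} hold.  Let $Y$ be a
  separable Banach space, continuously embedded in $X$, with
  $\mu_0(Y)=1$; for example $Y=X$.  Then there is $M$ such that,
  almost surely,
  \begin{equation*}
    \mu^n\bigl(d(u,\utr)\le M\sqrt{\eps_n},\
    \|u\|_Y\le M\sqrt n\,\eps_n\bigr)\to1 .
  \end{equation*}
\end{theorem}

\begin{proof}
  Let $\bbP_u$ be the law of the data when $u$ is the truth.  Write
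  $\Delta_u=\cG(u)-\cG(\utr)$, and let
  \begin{equation*}
    p_n(u)=\exp\Bigl(\frac n\sigma\la\xi,\Delta_u\ra_n
    -\frac n{2\sigma^2}\|\Delta_u\|_n^2\Bigr)
  \end{equation*}
  be the likelihood ratio of $\bbP_u$ to $\bbP_{\utr}$.  On the ball
  in \eqref{e:mass} we have $\|\Delta_u\|_\infty\le L\eps_n$, for some
  $L\ge1$.  With $s^2=nL^2\eps_n^2/\sigma^2$, Jensen's inequality on
  this ball gives
  $\int p_n\,\ud\mu_0\ge\exp(-n\eps_n^2+\zeta-s^2/2)$, where, given
  the design, $\zeta$ is centred Gaussian with variance at most $s^2$.
  The probabilities $\bbP(\zeta<-s^2)\le\e^{-s^2/2}$ are summable.  So
  almost surely, for large $n$,
  \begin{equation}\label{e:den}
    \int p_n\,\ud\mu_0\ge\e^{-C_1n\eps_n^2},\qquad
    C_1=1+\frac{3L^2}{2\sigma^2}.
  \end{equation}

  Let $S_n=n^{-1}\sum_i\exp(-|y_i-\cG(\utr)(z_i)|^2/2\sigma^2)$.  A
  Gaussian integral gives
  \begin{equation*}
    \bbE_uS_n=2^{-K/2}\int_Z\e^{-|\Delta_u|^2/4\sigma^2}\,\ud\rho
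    \le2^{-K/2}-2c\,d(u,\utr)^2,
  \end{equation*}
  with $2c=2^{-K/2}(1-\e^{-1/4\sigma^2})$, and
  $\bbE_{\utr}S_n=2^{-K/2}$.  Put
  $\Omega_n=\{S_n>2^{-K/2}-cM^2\eps_n\}$.  By Hoeffding's inequality,
  $\exp(-2c^2M^4n\eps_n^2)$ bounds $\bbP_{\utr}(\Omega_n^c)$, and also
  $\bbP_u(\Omega_n)$ whenever $d(u,\utr)>M\sqrt{\eps_n}$.  In
  particular $\Omega_n$ occurs for all large $n$, almost surely.

  Let $A_n$ be the complement of the set in the theorem.  By
  Fernique's theorem \cite{Bog98} we have
  $\mu_0(\|u\|_Y>t)\le C\e^{-ct^2}$.  For large $M$ it follows that
  \begin{equation*}
    \bbE_{\utr}\Bigl[1_{\Omega_n}\int_{A_n}p_n\,\ud\mu_0\Bigr]
    =\int_{A_n}\bbP_u(\Omega_n)\,\mu_0(\ud u)
    \le C\e^{-(C_1+2)n\eps_n^2}.
  \end{equation*}
  Markov's inequality, the Borel-Cantelli lemma and \eqref{e:den} give
  $\mu^n(A_n)\le\e^{-n\eps_n^2}$ for large $n$, almost surely.
\end{proof}

\begin{remark}\label{r:doob}
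  Suppose that $\cG(u)=\cG(u')$ $\rho$-almost everywhere implies
  $u=u'$, and that $Z$ is a standard Borel space.  Then Doob's theorem
  \cite[Section~6.2]{GV17} states that, for $\mu_0$-almost every
  $\utr$, the posterior mass of every neighbourhood of $\utr$ in $X$
  tends to one almost surely.
\end{remark}


\section{Applications in Fluid Mechanics}\label{s:fm}

Subsection~\ref{ss:results} describes the problem and states the main
results.  Subsection~\ref{ss:forward} collects estimates for the
forward map, and subsection~\ref{ss:steer} contains the construction
on which the inconsistency rests.  The theorems are proved in
subsections~\ref{ss:proofs} and~\ref{ss:stab}.

\subsection{Lagrangian Data Assimilation}\label{ss:results}

Let $\TT^2=\R^2/(2\pi\Z)^2$, with points written $x=(a,b)$, and let
$Q=\TT^2\times(0,T)$.  Let $H^s$ be the Sobolev space of
divergence-free vector fields on $\TT^2$ with mean zero, normed by
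$\|A^{s/2}\cdot\|_{L^2}$, where $A$ is the Stokes operator.  We write
$H^s(Q)$ for the usual space-time Sobolev spaces.  With $P$ the Leray
projector and $B(v,w)=P(v\cdot\nabla w)$, the Navier-Stokes equation
with viscosity $\nu>0$ is
\begin{equation}\label{e:NS}
  \pd_tv+\nu Av+B(v,v)=f,\qquad v(0)=v_0 .
\end{equation}
The unknown is $u=(v_0,f)$.  We use the spaces
$\cX^s=H^s\times L^2(0,T;H^s)$, with norms $|\cdot|_s$, so that
$|\cdot|_0$ is the $L^2$ norm.  For $u\in\cX^1$, equation
\eqref{e:NS} has a unique solution in
$C([0,T];H^1)\cap L^2(0,T;H^2)$ \cite{Rob01}.

Let $\varphi_t(x)\in\R^2$ solve $\pd_t\varphi_t=v(t,\varphi_t)$ with
$\varphi_0(x)=x$.  The forward map is the displacement
\begin{equation*}
  \cG(u)(x,t)=\varphi_t(x)-x,\qquad (x,t)\in Z=\TT^2\times(0,T].
\end{equation*}
Tracer $i$ is released at a uniformly distributed point
$x_i\in[0,2\pi)^2$ and located at an independent time $t_i$.  The law
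of $t_i$ is any probability measure on $(0,T]$; in particular all of
the tracers may be located at time $T$.

The prior $\mu_0$ is a centred Gaussian measure on $\cX^1$, and $X$ is
the closure of $E$ in $\cX^1$.  Lemma~\ref{l:NS} will show that
Assumption~\ref{a:G} holds.  Let
\begin{equation*}
  F=\mathrm{span}\{(\sin b,0),\,(\cos b,0),\,(0,\sin a),\,(0,\cos a)\}
\end{equation*}
be the lowest eigenspace of $A$.  We require only that the prior has
finite smoothness and allows model error in $F$.

\begin{assumption}\label{a:prior}
  There are an integer $k\ge1$ and a constant $C$ with the following
  property.  If $v_0\in H^0$ is a trigonometric polynomial and
  $f\in C_c^\infty((0,T);F)$, then $(v_0,f)\in E$ and
  \begin{equation*}
    \|(v_0,f)\|_E\le C\bigl(\|v_0\|_{C^k}+\|f\|_{C^k}\bigr).
  \end{equation*}
\end{assumption}

For example, let $\alpha>2$ and $\vartheta>0$, let $e_1,\dots,e_4$ be
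the above basis of $F$, and take
\begin{equation}\label{e:matern}
  v_0\sim\cN(0,A^{-\alpha}),\qquad
  f=\vartheta\sum_{j=1}^4f_j(t)e_j,\qquad
  f_j\sim\cN\bigl(0,(1-\pd_t^2)^{-\alpha}\bigr),
\end{equation}
independently, with Neumann boundary conditions for $\pd_t^2$.  The
assumption holds with $k=\lceil\alpha\rceil$, however small
$\vartheta$ is.  It continues to hold if independent Gaussian forcing
is added in the other modes.  From now on we put $q=8k+19$.

\begin{theorem}\label{t:main}
  Let Assumption~\ref{a:prior} hold, and let $\utr\in X$ and
  $\sigma>0$.  Almost surely, for every sequence
  $0<\lambda_n\le n(\log n)^{-q}$ and every choice of
  $u_n\in\cM_n(\lambda_n)$,
  \begin{equation*}
    \|y-\cG(u_n)\|_n\to0,\qquad
    \|\cG(u_n)-\cG(\utr)\|_n^2\to2\sigma^2,\qquad
    |u_n-\utr|_0\to\infty .
  \end{equation*}
  In particular this holds for every sequence of MAP estimators.
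\end{theorem}

The next theorem covers all values of $\lambda$ at once.  It therefore
applies to any rule for choosing $\lambda$, even one which uses
$\utr$.

\begin{theorem}\label{t:alllambda}
  Let Assumption~\ref{a:prior} hold, and suppose that $E\subset\cX^2$,
  as is the case for \eqref{e:matern}.  Let $\utr\in E\setminus\{0\}$
  and $\sigma>0$.  Almost surely, for all large $n$,
  \begin{equation*}
    \inf_{\lambda>0}\ \inf_{u\in\cM_n(\lambda)}|u-\utr|_0
    \ge(\log n)^{-3q}.
  \end{equation*}
\end{theorem}

To describe the posterior, let $Y=X\cap\bigl(H^8\times H^8(Q)\bigr)$,
with the norm of the latter product.

\begin{theorem}\label{t:NSpost}
  Let the times $t_i$ be uniformly distributed.
  \begin{itemize}
  \item[i)] The map $\cG$ is injective.  The posterior is consistent
    in the metric $d$ at every $\utr\in X$, and in the norm of $X$ at
    $\mu_0$-almost every $\utr$.
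  \item[ii)] There is an absolute constant $\gamma>0$ with the
    following property.  If $\mu_0(Y)=1$ and
    $-\log\mu_0(|u|_1<\eps)=O(\eps^{-\gamma})$ as $\eps\to0$, then for
    every $\utr\in E$
    \begin{equation*}
      \mu^n\bigl(|u-\utr|_1<n^{-1/40}\bigr)\to1
      \quad\mbox{almost surely.}
    \end{equation*}
  \end{itemize}
\end{theorem}

We have not tried to optimise the exponents.  For the prior
\eqref{e:matern} we have $\mu_0(Y)=1$ when $\alpha>9$.  The $j$th
eigenvalue of its covariance in $\cX^1$ is $O(j^{1-\alpha})$, which
gives $-\log\mu_0(|u|_1<\eps)=O(\eps^{-2/(\alpha-2)})$ \cite{LS01}.
Thus all three theorems apply to \eqref{e:matern} once $\alpha$ is
large enough.

\begin{remark}
  In case ii), a ball of radius $\delta_n=n^{-1/40}$ and maximal
  posterior mass must eventually meet the ball of that radius around
  $\utr$.  Its centre is then within $2\delta_n$ of $\utr$.  So the
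  inconsistency comes from the order of the limits: the definition of
  the MAP estimator lets the radius vanish before $n\to\infty$.
\end{remark}

\begin{remark}
  The theorems concern global minimisers.  They leave open the
  strong-constraint problem, in which $f$ is known exactly, and the
  case of infinitely smooth priors.
\end{remark}

\subsection{Estimates for the Forward Map}\label{ss:forward}

\begin{lemma}\label{l:NS}
  Let $v$ and $v'$ solve \eqref{e:NS} with data $u,u'\in\cX^1$.  With
  constants depending only on $\nu$ and an upper bound for $T$,
  \begin{gather}
    \int_0^T\|v\|_\infty\,\ud t\le C|u|_0,\label{e:a}\\
    \int_0^T\bigl(\|v\|_\infty^2+\|\nabla v\|_\infty\bigr)\,\ud t
      \le C(1+|u|_1^2),\label{e:b}\\
    \int_0^T\|v-v'\|_\infty\,\ud t
      \le C\exp\bigl(C|u|_1^2+C|u'|_1^2\bigr)\,|u-u'|_1 .\label{e:c}
  \end{gather}
\end{lemma}

\begin{proof}
  On the torus, $B(v,v)$ is orthogonal to both $v$ and $Av$.  Hence
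  \begin{equation*}
    \frac{\ud}{\ud t}\|v\|_{H^j}^2+\nu\|v\|_{H^{j+1}}^2
    \le C\|f\|_{L^2}^2,\qquad j=0,1 .
  \end{equation*}
  Integrating these inequalities, and also $t$ times the second, we
  obtain
  \begin{equation}\label{e:energy}
    \begin{split}
    \sup_t\|v\|_{H^1}^2+\int_0^T\|v\|_{H^2}^2\,\ud t&\le C|u|_1^2,\\
    \sup_t\|v\|_{L^2}^2+\int_0^Tt\|v\|_{H^2}^2\,\ud t&\le C|u|_0^2 .
    \end{split}
  \end{equation}
  Agmon's inequality $\|v\|_\infty^2\le C\|v\|_{L^2}\|v\|_{H^2}$ and
  H\"older's inequality give
  \begin{equation*}
    \int_0^T\|v\|_\infty\,\ud t
    \le C\sup_t\|v\|_{L^2}^{1/2}
    \Bigl(\int_0^Tt\|v\|_{H^2}^2\,\ud t\Bigr)^{1/4}
    \Bigl(\int_0^Tt^{-1/3}\,\ud t\Bigr)^{3/4},
  \end{equation*}
  which is \eqref{e:a}.  For \eqref{e:b}, insert in Duhamel's formula
  the bounds
  \begin{equation*}
    \|\nabla\e^{-\nu tA}g\|_\infty\le Ct^{-3/4}\|g\|_{L^4},\quad
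    \|g\|_{L^4}\le C\|g\|_{H^1},\quad
    \|B(v,v)\|_{L^4}\le C\|v\|_{H^2}^2,
  \end{equation*}
  integrate in time and use \eqref{e:energy}.  Finally, $w=v-v'$
  satisfies
  \begin{equation*}
    \|B(v,w)+B(w,v')\|_{L^2}
    \le C\bigl(\|v\|_{H^2}+\|v'\|_{H^2}\bigr)\|w\|_{H^1}.
  \end{equation*}
  Testing the equation for $w$ with $Aw$ therefore gives
  \begin{equation*}
    \frac{\ud}{\ud t}\|w\|_{H^1}^2+\nu\|w\|_{H^2}^2
    \le C\|f-f'\|_{L^2}^2
    +C\bigl(\|v\|_{H^2}^2+\|v'\|_{H^2}^2\bigr)\|w\|_{H^1}^2,
  \end{equation*}
  and \eqref{e:c} follows from Gronwall's inequality and
  \eqref{e:energy}.
\end{proof}

By \eqref{e:b} the flow $\varphi_t$ is well defined and preserves
area.  Trajectories $x(t)$ of $v$ and $x'(t)$ of $v'$ satisfy
\begin{equation}\label{e:gronwall}
  |x(t)-x'(t)|\le\exp\Bigl(\int_0^T\|\nabla v'\|_\infty\,\ud t\Bigr)
  \Bigl(|x(0)-x'(0)|+\int_0^T\|v-v'\|_\infty\,\ud t\Bigr).
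\end{equation}
So Assumption~\ref{a:G} holds, with $L(R)\le C\exp(CR^2)$.  Moreover
$\cG(u)$ is bounded and $\frac12$-H\"older continuous on $Z$,
uniformly for $u$ in bounded subsets of $X$.

\subsection{Steering Tracers at Logarithmic Cost}\label{ss:steer}

By a \emph{shear} of amplitude $S$ and phase $\theta$ we mean either
the horizontal field $S(\sin(b-\theta),0)$ or the vertical field
$S(0,\sin(a-\theta))$.  A shear $V$ lies in $F$ and satisfies $AV=V$
and $B(V,V)=0$.  Its time-one map is $x\mapsto x+V(x)$.

\begin{proposition}\label{p:steer}
  There is an absolute constant $C$ with the following property.  Let
  $n\ge2$, $\eps,\eta\in(0,1)$ and $D\ge1$, and let
  $x_i,x_i^*\in[-D,D]^2$ for $i=1,\dots,n$.  Then there are numbers
  $s_i\in[0,\eps]$ and shears $V_1,\dots,V_N$ such that the
  composition $\Psi$ of their time-one maps satisfies
  \begin{equation*}
    \bigl|\Psi\bigl(x_i+(s_i,0)\bigr)-x_i^*\bigr|\le\eta,
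    \qquad i=1,\dots,n .
  \end{equation*}
  Here $N\le C\log(n/\eps)$, and the sum of the amplitudes is at most
  $C(D+\log(n/\eps)+\eta^{-2})$.
\end{proposition}

\begin{proof}
  Write $\osc$ for the maximum minus the minimum of a function.  On an
  interval of length $t\le1$, comparison of the midpoint with the
  endpoints shows that
  \begin{equation}\label{e:osc}
    \osc\,\sin\ge1-\cos(t/2)\ge t^2/9 .
  \end{equation}
  We first apply an even number $m$ of shears of amplitude $S$ and
  phases $\theta_1,\dots,\theta_m$, alternately vertical and
  horizontal.  For a given tracer $x_i=(a,b)$ and $s\in[0,\eps]$
  define
  \begin{equation*}
    \zeta_0(s)=b,\qquad\zeta_1(s)=a+s,\qquad
    \zeta_{j+1}(s)=\zeta_{j-1}(s)+S\sin\bigl(\zeta_j(s)-\theta_j\bigr).
  \end{equation*}
  The $m$ shears take $x_i+(s,0)$ to $(\zeta_{m+1}(s),\zeta_m(s))$.

  1) \emph{Every segment becomes long.}  Let the phases be independent
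  and uniformly distributed, and put
  $\Delta_j=\zeta_j(\eps)-\zeta_j(0)$.  Then $\Delta_1=\eps$ and
  \begin{equation*}
    \Delta_{j+1}=\Delta_{j-1}+2S\sin(\Delta_j/2)\cos\theta_j',
  \end{equation*}
  where $\theta_j'$ is uniform conditionally on
  $\theta_1,\dots,\theta_{j-1}$.  For uniform $\theta$ we have
  $\bbP(|\beta+\cos\theta|\le t)\le C\sqrt t$ for all $\beta\in\R$.
  Hence $C_0=\sup_\beta\bbE|\beta+\cos\theta|^{-1/4}$ is finite.  Fix
  $S\ge70$ with $C_0(S/2)^{-1/4}\le\frac12$.  If $|\Delta_j|<1$, then
  $2|\sin(\Delta_j/2)|\ge|\Delta_j|/2$, and so
  \begin{equation*}
    \bbE\bigl[|\Delta_{j+1}|^{-1/4}\bigm|\theta_1,\dots,\theta_{j-1}\bigr]
    \le\tfrac12|\Delta_j|^{-1/4}.
  \end{equation*}
  Let $A_j$ be the event that $|\Delta_l|<1$ for all $l\le j$.  By
  induction,
  \begin{equation*}
    \bbP(A_m)\le\bbE\bigl[|\Delta_m|^{-1/4}1_{A_m}\bigr]
    \le2^{1-m}\eps^{-1/4}.
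  \end{equation*}
  This is less than $1/n$ for some even $m\le C\log(n/\eps)$.  We may
  therefore fix the phases so that, for each of the $n$ tracers,
  $\osc\zeta_j\ge1$ for some $j\le m$.

  2) \emph{A long segment stays long.}  Call $j$ good if
  $\osc\zeta_j\ge1\ge\osc\zeta_{j-1}$ on some subinterval of
  $[0,\eps]$.  The first $j$ with $\osc\zeta_j\ge1$ on $[0,\eps]$ is
  good.  If $j$ is good, shrink the subinterval until
  $\osc\zeta_j=1$.  There, by \eqref{e:osc},
  \begin{equation*}
    \osc\zeta_{j+1}\ge S/9-1\ge2\pi ,
  \end{equation*}
  and $j+1$ is good as well.  Hence $\osc\zeta_{m+1}\ge2\pi$ for every
  tracer.  Each curve $(\zeta_{m+1},\zeta_m)$ lies in $[-D_0,D_0]^2$,
  where $D_0=D+1+mS$.

  3) \emph{Three more shears reach every target.}  Put
  \begin{equation*}
    S_3=18\pi\eta^{-2},\quad D_1=D+S_3,\quad
    S_2=D_0+D+1,\quad S_1=D_0+D_1 .
  \end{equation*}
  Apply, with zero phases, a vertical shear of amplitude $S_1$, a
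  horizontal one of amplitude $S_2$ and a vertical one of amplitude
  $S_3$.  After the first of these, the curve of tracer $i$ is
  \begin{equation*}
    \Gamma(s)=\bigl(\zeta_{m+1}(s),\,
    \zeta_m(s)+S_1\sin\zeta_{m+1}(s)\bigr).
  \end{equation*}
  It lies in the strip $|a|\le D_0$.  By step 2) the sine takes both
  values $\pm1$, so $\Gamma$ meets both half-planes $b\le-D_1$ and
  $b\ge D_1$.

  Let $x_i^*=(a^*,b^*)$.  For $t\in[a^*,a^*+\eta]$, the preimage of
  $(t,b^*)$ under the last two shears is
  \begin{equation*}
    \Gamma^*(t)=\bigl(t-S_2\sin\beta(t),\,\beta(t)\bigr),\qquad
    \beta(t)=b^*-S_3\sin t .
  \end{equation*}
  This curve lies in the strip $|b|\le D_1$.  By \eqref{e:osc} we have
  $\osc\beta\ge2\pi$, so $\Gamma^*$ meets both half-planes
  $a\le-D_0$ and $a\ge D_0$.  The Poincar\'e-Miranda theorem, applied
  to $\Gamma(s)-\Gamma^*(t)$, shows that the two curves intersect.
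  Take $s_i$ to be the value of $s$ at an intersection.  There are
  $N=m+3$ shears in all, of total amplitude $mS+S_1+S_2+S_3$.
\end{proof}

\subsection{Inconsistency of the MAP Estimator}\label{ss:proofs}

We now realise Proposition~\ref{p:steer} by a solution of
\eqref{e:NS}.  The displacements $s_i$ come from the initial
condition, and the shears from the forcing.  Write $\ell=\log n$.

\begin{proof}({\em of Theorem~\ref{t:main}})
  Let $x_i=(a_i,b_i)$.  By the Borel-Cantelli lemma, almost surely for
  large $n$, we have $\max_{i\le n}|y_i|\le\ell$, and $b_1,\dots,b_n$
  are at mutual distances at least $n^{-4}$ modulo $2\pi$.  Fix
  $\tau\in(0,T)$; constants may depend on it.  Apply
  Proposition~\ref{p:steer} with
  \begin{equation*}
    x_i^*=x_i+y_i,\qquad D=2\ell,\qquad\eta=\ell^{-1/2},\qquad
    \eps=n^{-5k-11}.
  \end{equation*}
  Both $N$ and the total amplitude are at most $C\ell$.  We construct
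  a competitor $\bar u=(v_0,f)$ and estimate $I_{n,\lambda}(\bar u)$.

  1) \emph{The initial condition.}  Let $J=n^5$ and
  \begin{equation*}
    g(b)=\cos(2Jb)\Bigl(\frac{\sin(Jb/2)}{J\sin(b/2)}\Bigr)^2 .
  \end{equation*}
  This is a trigonometric polynomial whose frequencies have modulus
  between $J$ and $3J$.  It satisfies $g(0)=1$, $|g|\le1$ and
  $|g(b)|\le\pi^2(Jb)^{-2}$ for $0<|b|\le\pi$.  In each row of the
  matrix $(g(b_i-b_l))$, the moduli of the off-diagonal entries
  therefore sum to at most $\pi^2/n\le\frac12$.  So there are
  coefficients $|c_l|\le2\eps$ such that
  \begin{equation*}
    W(b)=\sum_{l=1}^nc_l\,g(b-b_l)
    \quad\mbox{satisfies}\quad W(b_i)=s_i,\quad i=1,\dots,n .
  \end{equation*}
  Put $v_0(a,b)=(-\nu W''(b),0)$.  Since $\|W\|_\infty\le2n\eps$,
  Bernstein's inequality gives
  $\|v_0\|_{C^k}\le CJ^{k+2}n\eps\le C$.

  Let $W_t=\exp(\nu t\pd_b^2)W$.  As long as there is no forcing, the
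  solution of \eqref{e:NS} is $v=(-\pd_tW_t,0)$, and
  \begin{equation}\label{e:early}
    \varphi_t(x_i)=x_i+\bigl(s_i-W_t(b_i),0\bigr).
  \end{equation}
  All frequencies are at least $J$.  For $t\ge\tau/2$ and large $n$,
  both $\|W_t\|_\infty$ and $\|\pd_tW_t\|_{H^1}$ are thus at most
  $\e^{-n}$.

  2) \emph{The forcing.}  Divide $[\tau/2,\tau)$ into
  $\lceil\ell^3\rceil$ equal intervals.  One of them,
  $[\tau_1,\tau_2)$, contains at most $n\ell^{-3}$ of the times $t_i$.
  Let $h=(\tau_2-\tau_1)/N$, so that $h\ge c\ell^{-4}$.  Fix a
  non-negative $\chi\in C_c^\infty(0,1)$ with integral one, and set
  \begin{equation*}
    V(t,x)=\sum_{j=1}^N\frac1h\,
    \chi\Bigl(\frac{t-\tau_1}h-j+1\Bigr)V_j(x),\qquad
    f=\pd_tV+\nu V .
  \end{equation*}
  At any time at most one shear is active.  Hence $V$ solves
  \eqref{e:NS} on $[\tau_1,T]$ with forcing $f$ and $V(\tau_1)=0$.
  Its flow from time $\tau_1$ to any $t\ge\tau_2$ is $\Psi$, and
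  $\int\|V\|_{W^{1,\infty}}\,\ud t\le C\ell$.  Moreover
  $f\in C_c^\infty((0,T);F)$ and
  $\|f\|_{C^k}\le C\ell h^{-k-2}\le C\ell^{4k+9}$.  By
  Assumption~\ref{a:prior},
  \begin{equation}\label{e:cost}
    \|\bar u\|_E^2\le C\ell^{8k+18}=C\ell^{q-1}.
  \end{equation}

  3) \emph{The misfit.}  Let $v$ be the solution with data $\bar u$.
  On $[\tau_1,T]$ the solutions $v$ and $V$ have the same forcing.  By
  step 1), their initial values differ by at most $C\e^{-n}$ in $H^1$,
  and $\varphi_{\tau_1}(x_i)$ is within $\e^{-n}$ of $x_i+(s_i,0)$.
  Apply \eqref{e:c} and \eqref{e:gronwall} on $[\tau_1,T]$.  They show
  that tracer $i$ stays within $C\exp(C\ell^{q}-n)\le\eta$ of the
  trajectory of $V$ which starts from $x_i+(s_i,0)$.  Together with
  \eqref{e:early}, this gives
  \begin{equation*}
    |y_i-\cG(\bar u)(x_i,t_i)|\le
    \begin{cases}
      1+|y_i| & \mbox{if }t_i<\tau_1,\\
      C\ell & \mbox{if }\tau_1\le t_i<\tau_2,\\
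      2\eta & \mbox{if }t_i\ge\tau_2 .
    \end{cases}
  \end{equation*}
  The second case occurs at most $n\ell^{-3}$ times.  Using
  \eqref{e:cost}, we find for all $\lambda\le n\ell^{-q}$ that
  \begin{equation*}
    I_{n,\lambda}(\bar u)\le
    \frac1n\sum_{i=1}^n(1+|y_i|)^2\,1_{\{t_i<\tau\}}+\frac C\ell .
  \end{equation*}
  Since $\|y-\cG(u_n)\|_n^2\le I_{n,\lambda_n}(\bar u)$, the strong
  law of large numbers yields
  \begin{equation*}
    \limsup_{n\to\infty}\|y-\cG(u_n)\|_n^2
    \le\bbE\bigl[(1+|y_1|)^2\,1_{\{t_1<\tau\}}\bigr].
  \end{equation*}
  The exceptional null set does not depend on $\lambda_n$ or $u_n$.
  Letting $\tau\to0$ along a sequence proves the first limit in the
  theorem.  The other two follow from Lemma~\ref{l:fit}, because
  $\|\cG(u_n)\|_\infty\le C|u_n|_0$ by \eqref{e:a}.
\end{proof}

A penalty strong enough to prevent this behaviour causes a bias of
logarithmic size, as we show next.

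\begin{proof}({\em of Theorem~\ref{t:alllambda}})
  We begin by noting that, almost surely for large $n$,
  \begin{equation}\label{e:noise}
    \sup_{|u|_1\le|\utr|_1+1}|\la\xi,\cG(u)\ra_n|\le Cn^{-1/24}.
  \end{equation}
  To see this, divide $Z$ into $O(n^{1/4})$ boxes of diameter at most
  $n^{-1/12}$.  The functions $\cG(u)$ in question are uniformly
  bounded, and vary by at most $Cn^{-1/24}$ on each box.  By the
  Gaussian tail bound and the Borel-Cantelli lemma, the sum of the
  $\xi_i$ over the design points in a box is eventually at most
  $\sqrt n\,\ell$ in modulus, for all boxes.  So the supremum is at
  most $Cn^{-1/24}\|\xi\|_n+Cn^{-1/4}\ell$, which proves
  \eqref{e:noise}.

  Theorem~\ref{t:main} disposes of all $\lambda\le n\ell^{-q}$.
  Suppose that $\lambda>n\ell^{-q}$, that $u\in\cM_n(\lambda)$ and
  that $|u-\utr|_0<\ell^{-3q}$.  Comparison with zero gives
  $\|u\|_E^2\le(n/\lambda)\|y\|_n^2\le C\ell^q$.  The embedding of $E$
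  in $\cX^2$ is continuous, by the closed graph theorem.  With
  $s=\ell^{-5q/4}$ we therefore have
  \begin{equation*}
    |u-\utr|_1^2\le|u-\utr|_0\,|u-\utr|_2\le C\ell^{-3q+q/2}=Cs^2 .
  \end{equation*}
  For large $n$ it follows that $\|u\|_E\ge|\utr|_1/2\kappa>0$, and
  that $u'=(1-s)u$ satisfies $|u'-\utr|_1\le Cs$.  By \eqref{e:basic},
  the inequality $I_{n,\lambda}(u)\le I_{n,\lambda}(u')$ implies
  \begin{equation*}
    \frac\lambda n(2s-s^2)\|u\|_E^2
    \le\|\cG(u')-\cG(\utr)\|_n^2+2\sigma\la\xi,\cG(u)-\cG(u')\ra_n .
  \end{equation*}
  Using \eqref{e:noise} we obtain $c\ell^{-q}s\le Cs^2+Cn^{-1/24}$,
  which is false for large $n$.
\end{proof}

\begin{remark}
  The range of $\lambda_n$ in Theorem~\ref{t:main} is sharp up to the
  power of the logarithm.  For $\lambda_n=n\ell^{-1/2}$ the minimisers
  lie in a ball of $E$ of radius $O(\ell^{1/4})$.  On this ball $\cG$
  has Lipschitz constant $\exp(O(\ell^{1/2}))=n^{o(1)}$.  Since
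  $\cH(\eps)=o(\eps^{-2})$, the image of the ball has entropy
  $n^{o(1)}$ at every fixed scale.  The first part of the proof of
  Theorem~\ref{t:iff} then gives \eqref{e:cons}.
\end{remark}

\subsection{Contraction of the Posterior}\label{ss:stab}

The Lipschitz constants of $\cG$ grow rapidly, but its inverse is
H\"older continuous with constants of polynomial growth.

\begin{lemma}\label{l:stab}
  Let the times $t_i$ be uniformly distributed.  There is an absolute
  constant $p$ such that, for all $u,u'\in Y$,
  \begin{equation*}
    |u-u'|_1\le C\bigl(1+\|u\|_Y+\|u'\|_Y\bigr)^p\,d(u,u')^{1/8}.
  \end{equation*}
\end{lemma}

\begin{proof}
  1) We first bound $\|v\|_{H^4(Q)}$ by a polynomial in $\|u\|_Y$.
  The product estimate
  $\|B(v,v)\|_{H^{j-1}}\le C\|v\|_\infty\|v\|_{H^j}$ gives
  \begin{equation*}
    \frac{\ud}{\ud t}\|v\|_{H^j}^2+\nu\|v\|_{H^{j+1}}^2
    \le C\|f\|_{H^{j-1}}^2+C\|v\|_\infty^2\|v\|_{H^j}^2 .
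  \end{equation*}
  For $j=2$, Agmon's inequality and interpolation bound the last term
  by
  \begin{equation*}
    C\|v\|_{H^1}^{5/2}\|v\|_{H^3}^{3/2}
    \le\tfrac\nu2\|v\|_{H^3}^2+C\|v\|_{H^1}^{10}.
  \end{equation*}
  With \eqref{e:energy}, this bounds $v$ polynomially in
  $L^\infty H^2\cap L^2H^3$.  For $j=3,\dots,8$ in turn, the time
  integral of the last term is controlled by the preceding bounds.  So
  $v$ is polynomially bounded in $L^\infty H^8$.  For $i\le3$,
  \begin{equation*}
    \pd_t^{i+1}v=\pd_t^if-\nu A\pd_t^iv
    -\sum_{l=0}^i\binom il B(\pd_t^lv,\pd_t^{i-l}v),
  \end{equation*}
  and $\pd_t^if$ is bounded in $L^\infty H^{7-i}$ by $C\|u\|_Y$.  By
  induction $\pd_t^iv$ is polynomially bounded in $L^\infty H^{8-2i}$
  for $i\le4$, which proves the claim.

  2) Put $M=1+\|v\|_{H^4(Q)}+\|v'\|_{H^4(Q)}$.  The $C^2$ norms of $v$
  and $v'$ on $Q$ are at most $CM$, so tracers have accelerations at
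  most $CM^2$.  Write $w=v-v'$ and
  $\delta_t=|\varphi_t(x)-\varphi'_t(x)|$, where $\varphi'$ is the
  flow of $v'$.  Taylor expansion of both trajectories gives, for
  $t,t+h\in[0,T]$,
  \begin{equation*}
    |h|\,|w(t,\varphi'_t(x))|
    \le\delta_{t+h}+(1+CM|h|)\delta_t+CM^2h^2 .
  \end{equation*}
  Let $0<|h|\le T/2M$, with $h>0$ for $t\le T/2$ and $h<0$ otherwise.
  The left-hand side is then bounded by a constant, so each $\delta$
  on the right may be replaced by $C\min\{1,\delta\}$.  We take the
  $L^2$ norm in $(x,t)$ and recall that $\varphi'_t$ preserves area.
  With $d=d(u,u')\le1$ this gives
  $\|w\|_{L^2(Q)}\le Cd/|h|+CM^2|h|$.  Choosing $|h|=T\sqrt d/2M$, or
  letting $h\to0$ if $d=0$, we obtain $\|w\|_{L^2(Q)}\le CM\sqrt d$.
  By interpolation with $H^4(Q)$,
  \begin{equation*}
    \|w\|_{H^3(Q)}\le CMd^{1/8}.
  \end{equation*}
  Finally $v_0-v_0'=w(0)$ and
  $f-f'=\pd_tw+\nu Aw+B(v,w)+B(w,v')$.  Hence
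  $|u-u'|_1\le CM\|w\|_{H^3(Q)}\le CM^2d^{1/8}$, and step 1) completes
  the proof.
\end{proof}

\begin{proof}({\em of Theorem~\ref{t:NSpost}})
  i) If $\cG(u)=\cG(u')$ almost everywhere, then the two flows agree,
  by continuity.  So do the velocity fields, and hence $u=u'$.  The
  remaining statements are Theorem~\ref{t:post} and
  Remark~\ref{r:doob}.

  ii) Since $\mu_0(Y)=1$ we have $E\subset Y$ \cite{Bog98}.  For
  $\utr\in E$, the Cameron-Martin formula and Jensen's inequality give
  \begin{equation*}
    \mu_0(|u-\utr|_1<\eps)\ge
    \exp\bigl(-\tfrac12\|\utr\|_E^2\bigr)\,\mu_0(|u|_1<\eps).
  \end{equation*}
  Thus \eqref{e:mass} holds with $\eps_n=Cn^{-1/(2+\gamma)}$, for
  which $\sqrt n\,\eps_n\le Cn^{\gamma/4}$.  By Theorem~\ref{t:post}
  and Lemma~\ref{l:stab}, the posterior concentrates on
  \begin{equation*}
    |u-\utr|_1\le C\,n^{p\gamma/4-1/(32+16\gamma)} .
  \end{equation*}
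  The exponent tends to $-1/32$ as $\gamma\to0$, and so is less than
  $-1/40$ for small $\gamma$.
\end{proof}


\section{Applications in Wave Propagation}\label{s:wave}

The failure does not require a time-dependent unknown or Lagrangian
data.  In this section it is produced by a log-normal coefficient, the
case excluded in \cite{NGW20}.  Let $X=C[0,1]$, let $\rho$ be uniform
on $Z=[0,1]$, and let $\cG(u)=p$ solve the Helmholtz equation with
wave speed $\e^{-u}$,
\begin{equation}\label{e:helm}
  p''+\e^{2u}p=0,\qquad p(0)=1,\quad p'(0)=0 .
\end{equation}
Gronwall's inequality shows that $\cG$ is Lipschitz on bounded sets.
It is injective, because the zeros of $p$ are isolated and
$\e^{2u}=-p''/p$ elsewhere.  We assume that $E$ contains
$C^\infty[0,1]$, with $\|u\|_E\le C\|u\|_{C^k}$ for some $k$.  This
holds for the restriction to $[0,1]$ of any Mat\'ern process.
Theorem~\ref{t:post} and Remark~\ref{r:doob} apply to the posterior.

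\begin{theorem}\label{t:helm}
  Let $\utr\in X$ and $\sigma>0$.  Almost surely, for every sequence
  $0<\lambda_n\le n(\log n)^{-3}$ and every choice of
  $u_n\in\cM_n(\lambda_n)$,
  \begin{equation*}
    \|y-\cG(u_n)\|_n\to0,\qquad
    \|\cG(u_n)-\cG(\utr)\|_n^2\to\sigma^2,\qquad
    \|u_n-\utr\|_X\to\infty .
  \end{equation*}
\end{theorem}

\begin{proof}
  For smooth $u$ we use the Pr\"ufer variables
  $\e^{u/2}p=r\cos\theta$ and $\e^{-u/2}p'=-r\sin\theta$.  They satisfy
  $\theta(0)=0$ and
  \begin{equation}\label{e:prufer}
    \theta'=\e^u-\tfrac12u'\sin2\theta,\qquad
    (\log r)'=\tfrac12u'\cos2\theta .
  \end{equation}
  Fix $B\ge1$ and $\tau\in(0,\frac12)$.  Let $g$ be smooth and
  non-increasing, with $g(0)=0$ and $g=-2\log(2B)$ on $[\tau,1]$.
  Almost surely, for large $n$, the design points are at mutual
  distances at least $n^{-4}$.  With $\chi$ as in
  subsection~\ref{ss:proofs}, consider
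  \begin{equation*}
    \bar u(z)=(4k+7)\log n+g(z)
    +\sum_{i\colon z_i>2\tau}s_i\,\chi\bigl(n^4(z_i-z)\bigr),
    \qquad 0\le s_i\le\eps=n^{-4k-2}.
  \end{equation*}
  The bumps have disjoint supports in $(\tau,1)$, and
  $\|\bar u\|_E\le C\log n$.

  We claim that $\log r(z)-\log r(0)\to0$, uniformly in $z$ and in the
  $s_i$.  On $[\tau,1]$ the total variation of $\bar u$ is
  $O(n\eps)$.  On $[0,\tau]$, \eqref{e:prufer} gives
  \begin{equation*}
    \cos2\theta=\tfrac12\e^{-\bar u}
    \bigl((\sin2\theta)'+g'\sin2\theta\cos2\theta\bigr),
  \end{equation*}
  so that $\int_0^zg'\cos2\theta=O(n^{-4k-7})$ after an integration by
  parts.  This proves the claim.  Consequently
  \begin{equation*}
    p(z)=(1+o(1))\,\e^{-g(z)/2}\cos\theta(z).
  \end{equation*}
  For large $n$ the factor in front of the cosine is at most $3B$
  everywhere, and at least $B$ on $[\tau,1]$.

  We choose the $s_i$ in increasing order of $z_i$.  The value
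  $p(z_i)$ depends continuously on $s_i$ and is not affected by later
  bumps.  By \eqref{e:prufer}, raising $s_i$ from $0$ to $\eps$
  increases $\theta(z_i)$ by at least
  \begin{equation*}
    n^{4k+7}(2B)^{-2}\eps\,n^{-4}-C\eps=\frac n{4B^2}-C\eps\ge2\pi .
  \end{equation*}
  We can therefore make $p(z_i)$ equal to the point of $[-B,B]$
  nearest to $y_i$, for every $z_i>2\tau$.  Comparison with $\bar u$
  gives
  \begin{equation*}
    \limsup_{n\to\infty}\|y-\cG(u_n)\|_n^2\le
    \bbE\bigl[(|y_1|+3B)^2\,1_{\{z_1\le2\tau\}}\bigr]
    +\bbE(|y_1|-B)_+^2 .
  \end{equation*}
  Letting $\tau\to0$ and then $B\to\infty$, along sequences, proves
  the first limit.  The others follow from Lemma~\ref{l:fit}, since
  $\cG$ is bounded on bounded sets.
\end{proof}


\begin{thebibliography}{99}

\bibitem{Bah58} R.~R. Bahadur, \emph{Examples of inconsistency of
  maximum likelihood estimates}, Sankhy\=a, 20 (1958), pp.~207--210.

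\bibitem{Ben02} A.~F. Bennett, \emph{Inverse Modeling of the Ocean and
  Atmosphere}, Cambridge University Press, 2002.

\bibitem{BCG23} A.~Blumenthal, M.~Coti Zelati and R.~S. Gvalani,
  \emph{Exponential mixing for random dynamical systems and an example
  of Pierrehumbert}, Ann. Probab., 51 (2023); arXiv:2204.13651.

\bibitem{Bog98} V.~I. Bogachev, \emph{Gaussian Measures}, American
  Mathematical Society, 1998.

\bibitem{CIS24} W.~Cooperman, G.~Iyer and S.~Son, \emph{A Harris
  theorem for enhanced dissipation, and an example of Pierrehumbert},
  arXiv:2403.19858.

\bibitem{CDRS09} S.~L. Cotter, M.~Dashti, J.~C. Robinson and A.~M.
  Stuart, \emph{Bayesian inverse problems for functions and
  applications to fluid mechanics}, Inverse Problems, 25 (2009),
  115008.

\bibitem{DLSV13} M.~Dashti, K.~J.~H. Law, A.~M. Stuart and J.~Voss,
  \emph{MAP estimators and their consistency in Bayesian nonparametric
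  inverse problems}, Inverse Problems, 29 (2013), 095017.

\bibitem{GV17} S.~Ghosal and A.~van der Vaart, \emph{Fundamentals of
  Nonparametric Bayesian Inference}, Cambridge University Press, 2017.

\bibitem{Goo90} V.~Goodman, \emph{Some probability and entropy
  estimates for Gaussian measures}, in Probability in Banach Spaces 6,
  Birkh\"auser, 1990, pp.~150--156.

\bibitem{KW23} I.~Klebanov and P.~Wacker, \emph{Maximum a posteriori
  estimators in $\ell^p$ are well-defined for diagonal Gaussian
  priors}, Inverse Problems, 39 (2023), 065009.

\bibitem{KN25} D.~Konen and R.~Nickl, \emph{Data assimilation with the
  2D Navier-Stokes equations: optimal Gaussian asymptotics for the
  posterior measure}, arXiv:2507.18279.

\bibitem{Kre23} R.~Kretschmann, \emph{Are minimizers of the
  Onsager-Machlup functional strong posterior modes?}, SIAM/ASA J.
  Uncertain. Quantif., 11 (2023); arXiv:2212.04275.

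\bibitem{Lam23} H.~Lambley, \emph{Strong maximum a posteriori
  estimation in Banach spaces with Gaussian priors}, Inverse Problems,
  39 (2023), 125010; arXiv:2304.13622.

\bibitem{LT91} M.~Ledoux and M.~Talagrand, \emph{Probability in Banach
  Spaces}, Springer, 1991.

\bibitem{LS01} W.~V. Li and Q.-M. Shao, \emph{Gaussian processes:
  inequalities, small ball probabilities and applications}, in
  Handbook of Statistics 19, North-Holland, 2001, pp.~533--597.

\bibitem{Nic23} R.~Nickl, \emph{Bayesian Non-linear Statistical
  Inverse Problems}, EMS Press, 2023.

\bibitem{NT24} R.~Nickl and E.~S. Titi, \emph{On posterior consistency
  of data assimilation with Gaussian process priors: the 2D
  Navier-Stokes equations}, Ann. Statist., 52 (2024);
  arXiv:2307.08136.

\bibitem{NGW20} R.~Nickl, S.~van de Geer and S.~Wang,
  \emph{Convergence rates for penalised least squares estimators in
  PDE-constrained regression problems}, SIAM/ASA J. Uncertain.
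  Quantif., 8 (2020), pp.~374--413.

\bibitem{Pie94} R.~T. Pierrehumbert, \emph{Tracer microstructure in
  the large-eddy dominated regime}, Chaos Solitons Fractals, 4 (1994),
  pp.~1091--1110.

\bibitem{Rob01} J.~C. Robinson, \emph{Infinite-Dimensional Dynamical
  Systems}, Cambridge University Press, 2001.

\bibitem{RZ23} D.~Ruiz-Balet and E.~Zuazua, \emph{Neural ODE control
  for classification, approximation and transport}, SIAM Rev., 65
  (2023); arXiv:2104.05278.

\bibitem{Sch65} L.~Schwartz, \emph{On Bayes procedures}, Z.
  Wahrscheinlichkeitstheorie verw. Gebiete, 4 (1965), pp.~10--26.

\bibitem{Sie24} M.~Siebel, \emph{Convergence rates for the MAP
  estimator in PDE-regression models with random design},
  arXiv:2409.03417.

\bibitem{GW96} S.~van de Geer and M.~Wegkamp, \emph{Consistency for
  the least squares estimator in nonparametric regression}, Ann.
  Statist., 24 (1996), pp.~2513--2523.

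\end{thebibliography}

\end{document}
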